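\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kr}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title[Multiplicative eta-quotients]{The multiplicative eta-quotients and representation of integers by binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eta-quotients, multiplicative functions, quadratic forms, Lambert series}
\subjclass[2020]{Primary: 11F20, 11F30; Secondary: 11E16, 11E25, 11F27}

\begin{abstract}
Berkovich and Yesilyurt wrote the theta series of $x^2+5y^2$, $x^2+6y^2$ and $x^2+15y^2$ as sums of two eta-quotients with multiplicative coefficients. They also met several multiplicative eta-quotients that are absent from Martin's list of Hecke eigenforms. We determine all eta-quotients with multiplicative coefficients, with no hypothesis on weight, level, holomorphy or Hecke operators. There are exactly $308$ of them. We deduce that the theta series of $x^2+ny^2$ is a linear combination of dilated multiplicative eta-quotients for exactly twenty values of $n$, the largest being $144$.
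\end{abstract}

\maketitle

\section{Introduction}

A series $\sum c(n)q^n$ has \emph{multiplicative coefficients} if $c(1)\neq0$ and
\begin{equation}\label{mult}
c(1)c(mn)=c(m)c(n)\qquad\text{for all coprime } m,n\geq1.
\end{equation}
Let $E(q)=\prod_{n\geq1}(1-q^n)$ and $\varphi(q)=\sum_{n\in\Z}q^{n^2}$. Two classical examples are Jacobi's $\varphi^2(q)$, which counts representations as a sum of two squares, and Ramanujan's $qE^{24}(q)$. Both are eta-quotients.

The series $\varphi(q)\varphi(q^5)$ does not satisfy \eqref{mult}. However, Berkovich and Yesilyurt \cite[Theorem 3.1]{BY} showed that
\begin{equation}\label{by}
\varphi(q)\varphi(q^5)=\frac{E(q^2)E(q^4)E(q^5)E(q^{10})}{E(q)E(q^{20})}+q\,\frac{E(q)E(q^2)E(q^{10})E(q^{20})}{E(q^4)E(q^5)},
\end{equation}
where each term on the right is a Lambert series with multiplicative coefficients. The statements of Fermat and Euler about $x^2+5y^2$ follow at once. The same paper contains related decompositions for $x^2+6y^2$, $x^2+15y^2$, $x^2+27y^2$ and some quaternary forms. It is natural to ask which products can occur in such formulas, and for which quadratic forms such formulas exist.

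The first question has been answered under additional hypotheses. Dummit, Kisilevsky and McKay \cite{DKM} found the $30$ multiplicative eta-quotients with no negative exponent. Martin \cite{Ma} found the $74$ holomorphic eta-quotients of integral weight which, together with their Fricke transforms, are eigenforms of all Hecke operators. Mersmann \cite{Me} listed the holomorphic eta-quotients of weight $1/2$, and Lemke Oliver \cite{LO} listed those that are unary theta functions. Martin's hypothesis is stronger than \eqref{mult}: seven multiplicative eta-quotients outside his list appear in \cite{BY}, and many more can be found in K\"ohler's book \cite{Ko} and in Somos's entries in the OEIS. Zhu \cite{Zh} has obtained thousands of eta-quotients with a weaker multiplicative property. To our knowledge, it was not known whether the number of eta-quotients satisfying \eqref{mult} is finite. We prove the following.

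\bigskip
\textit{Exactly $308$ eta-quotients have multiplicative coefficients.}
\bigskip

They are listed in Theorem \ref{main}. Many individual entries are known, and our contribution is the completeness of the list. It answers the second question for principal binary forms (Theorem \ref{forms}). In particular:

\bigskip
\textit{The series $\varphi(q)\varphi(q^n)$ is a linear combination of dilates of multiplicative eta-quotients iff $n$ is one of}
\[
1,\,2,\,3,\,4,\,5,\,6,\,7,\,8,\,9,\,12,\,15,\,16,\,20,\,24,\,27,\,32,\,36,\,64,\,108,\,144.
\]

The main step is to show that multiplicativity forces the order at every cusp to be zero or a unit fraction. For this we study the expansion at a cusp through the conductors of twists. That idea was used for newforms by Corbett and Saha \cite{CS}. What remains is a finite problem, small enough to be solved by hand.

Section 2 fixes notation and recalls the facts we need. The list is stated in Section 3, and the theorem on orders at cusps is proved in Section 4. Section 5 treats cusp forms and half-integral weights, and Section 6 treats Eisenstein series. We return to quadratic forms in Section 7 and close with some open directions.

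\section{Definitions and Useful Formulas}

Let $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}E(q)$. An \emph{eta-quotient} is a finite product
\[
g(z)=\prod_d\eta(dz)^{r_d}=:[1^{r_1}2^{r_2}3^{r_3}\cdots],\qquad r_d\in\Z.
\]
Its weight is $k=\frac12\sum r_d$, and its \emph{level} is the least common multiple of the $d$ with $r_d\neq0$. It is \emph{primitive} if these $d$ have no common factor. The functions $g(tz)$, $t=1,2,\dots$, are the \emph{dilates} of $g$.

We call $g$ \emph{multiplicative} if, for some rational $t>0$, the function $g(tz)$ is a Laurent series in $q$ with multiplicative coefficients. Nothing is assumed about $c(n)$ for $n\leq0$. If $g$ is primitive, the differences of its exponents generate $\Z$, so $t$ is an integer. Lemma \ref{holo} will show that $1/t$ is the least positive exponent of $g$. Thus eta-quotients satisfying \eqref{mult} correspond bijectively to primitive multiplicative eta-quotients.

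\subsection*{Orders at cusps}
For $(a,c)=1$ and $c\geq1$, the transformation law of $\eta$ gives
\begin{equation}\label{cusp}
z^{-k}g\Bigl(\frac ac-\frac1z\Bigr)=Cq^{o(c)/c^2}\prod_dE\bigl(\zeta_d\,q^{(c,d)^2/(c^2d)}\bigr)^{r_d},
\qquad o(c)=\frac1{24}\sum_d\frac{(c,d)^2}{d}r_d,
\end{equation}
where $C\neq0$ and $\zeta_d$ is a primitive $c/(c,d)$-th root of unity. Let $N$ be a multiple of the level. For $c\mid N$, the group $\Gamma_0(N)$ has $n_c=\phi((c,N/c))$ cusps with denominator $c$, where $\phi$ is Euler's function. At each of them $g$ has order $y_c/24$, where
\[
y_c=\frac{24N}{(N,c^2)}\,o(c)\in\Z .
\]
We write $y=A_Nr$. The matrix $A_N$ is invertible, and it is the Kronecker product over $p^m\,\|\,N$ of the matrices
\[
A_{p^m}=\bigl(p^{\,m-\min(2j,m)+2\min(i,j)-i}\bigr)_{0\leq j,i\leq m}
\]
(see \cite{Bh}). If $I(N)$ is the index of $\Gamma_0(N)$, the valence formula reads
\begin{equation}\label{val}
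\sum_{c\mid N}n_cy_c=2kI(N).
\end{equation}
If $24$ divides $y_1$ and $y_N$, and all $y_c\geq0$, then $g$ lies in the space $M_k(N,\chi)$ of modular forms on $\Gamma_0(N)$ for a real character $\chi$. For integral $k$ we have $\chi=\kr{D}{\cdot}$, where $D$ is the fundamental discriminant (or $1$) in the square class of $(-1)^k\prod d^{r_d}$.

Fix $p^m\,\|\,N$. The \emph{slices} of a vector $y$ at $p$ are the vectors $y^{(j)}=(y_{p^jc'})_{c'\mid N/p^m}$, $0\leq j\leq m$. A \emph{$p$-line} is a vector $w=(y_{p^jc'})_{0\leq j\leq m}$ with $c'$ fixed. We have $w=A_{p^m}\rho$, where $\rho_i$ is the entry of $A_{N/p^m}r^{(i)}$ at $c'$. In particular $\rho_i\in\Z$, and $\rho_i$ vanishes on all $p$-lines iff $r^{(i)}=0$. One checks that
\begin{align}
pw_0-w_1&=(p^2-1)\rho_0&&(m=1),\label{l1}\\
w_0-w_1&=p^{m-2}(p^2-1)\rho_0&&(m\geq2),\label{l2}\\
(p^2+1)w_1-w_0-w_2&=p(p^2-1)\rho_1&&(m=2),\label{l3}\\
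w_{m-1}\equiv w_m&\equiv\rho_0\pmod p&&(m\geq3).\label{l4}
\end{align}
These formulas remain true when every index $j$ is replaced by $m-j$.

\subsection*{Equivalence}
Let $g$ be primitive of level $M$, and let $p^m\,\|\,M$. Define $W_pg$ by interchanging $r^{(i)}$ and $r^{(m-i)}$ for all $i$. Up to a constant, this is the Atkin--Lehner involution. Define $g^*$ by replacing $\eta(dz)$ with $\eta(2dz)^3/(\eta(dz)\eta(4dz))$ for every odd $d$. Then $g^*$ is a constant multiple of $g(z+\frac12)$. Both operations are involutions that preserve primitivity. Two eta-quotients are \emph{equivalent} if they are dilates of primitive ones that are linked by a chain of these operations.

The \emph{symmetries of level $N$} are generated by reversing the order of the slices of $y$ at any prime and, if $4\mid N$, by interchanging the slices $y^{(0)}$ and $y^{(1)}$ at $2$. The last permutation is the effect of the substitution $*$. So symmetries take an eta-quotient to an equivalent one.

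We call a primitive $g$ of level $M$ \emph{reduced}, unless $4\,\|\,M$ and $r_d=r_{4d}$ for all odd $d$. In that excluded case the level of $g^*$ is not divisible by $4$, so $g^*$ is reduced. By \eqref{l2}, a reduced $g$ has the following properties at level $M$.
\begin{equation}\label{ends}
\begin{gathered}
\text{If } p^m\,\|\,M \text{ with } m\geq2, \text{ then } y^{(0)}\neq y^{(1)} \text{ and } y^{(m-1)}\neq y^{(m)}.\\
\text{If } p^m=4, \text{ then also } y^{(0)}\neq y^{(2)}.
\end{gathered}
\end{equation}
The primitive members of the class of a reduced $g$ are easy to count. If $4\mid M$, they form the orbit of $g$ under the symmetries of level $M$. If $4\nmid M$, they are the members $g'$ of that orbit together with the non-reduced quotients $g'^*$. This is because $W_2g'^*=g'^*$, and $*$ commutes with $W_p$ for odd $p$.

\subsection*{Modular forms}
We use the operators $U_p$, $V_p$ and $T_p$. We write $R_p$ for the operator $F\mapsto F-F|U_p|V_p$, which deletes the terms whose exponent is divisible by $p$.

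For integral $k\geq1$, a \emph{basic form} $h$ is a normalized cuspidal newform, or an Eisenstein series with $L$-function $L(s,\psi_1)L(s-k+1,\psi_2)$, where $\psi_1,\psi_2$ are primitive. Its level $N(h)$ is, in the second case, the product of the two conductors. The series $G_2$ with $L$-function $\zeta(s)\zeta(s-1)$ is taken with its non-holomorphic term, which cancels in all combinations below. For $k=\nu+\frac12$ with $\nu\in\{0,1\}$, the basic forms are the series $\frac12\sum_{n\in\Z}\psi(n)n^\nu q^{n^2}$, where $\psi$ is primitive and $\psi(-1)=(-1)^\nu$. Here $N(h)$ is four times the square of the conductor. We need the following known facts; see \cite[Chapter 4]{Mi}, \cite{AL} and \cite{Sh}.

\begin{enumerate}
\item[(F1)] For integral $k\geq1$, every form in $M_k(N,\chi)$ is a linear combination of dilates $h(tz)$ of basic forms of character $\chi$ with $tN(h)\mid N$. A basic form is determined by its $T_\ell$-eigenvalues for almost all primes $\ell$. A form in $M_k(N,\chi)$ that is a power series in $q^\ell$, with $\ell\nmid N$ prime, is zero.
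\item[(F2)] If $h$ is basic, then $z^{-k}h(-1/z)=Ch'(z/N(h))$ with $h'$ basic and $C\neq0$.
\item[(F3)] Suppose that two basic forms differ, away from finitely many primes, by a twist of conductor prime to $p$. Then their levels contain the same power of $p$, and their Euler factors at $p$ have the same degree.
\item[(F4)] In half-integral weight, $U_p$ and $V_p$ multiply the character by $\kr{4p}{\cdot}$, after the level is raised.
\item[(F5)] (Vign\'eras \cite{Vi}; see also \cite{Br}.) A nonzero form of half-integral weight whose exponents lie in finitely many square classes has weight $\frac12$ or $\frac32$. It is a linear combination of dilates of basic forms. In weight $\frac32$ it is therefore a cusp form.
\end{enumerate}

Finally, we call $F=\sum_{n\geq0}b(n)q^n$ \emph{Eulerian} if
\[
\sum_{n\geq1}b(n)n^{-s}=C\prod_pB_p(p^{-s})\neq0
\]
formally, with power series $B_p$ such that $B_p(0)=1$ for almost all $p$. This says exactly that $F$ is a dilate of a series with multiplicative coefficients.

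\section{The List of Multiplicative Eta-Quotients}

\begin{theorem}\label{main}
An eta-quotient is multiplicative iff it is equivalent to one of the following $73$ pairwise inequivalent eta-quotients.
\begin{enumerate}
\item[(i)] The $28$ products $\prod_{d\mid M}\eta(dz)^r$, where $M$ is squarefree, $r\geq1$, and $r\sum_{d\mid M}d$ divides $24$. Each class has two primitive members.
\item[(ii)] The quotients $[1^42^24^4]$, $[1^22^14^18^2]$, $[1^52^{-2}]$ and $[1^22^{-1}]$, with four primitive members each, and $[1^22^{-1}3^{-1}6^1]$, with eight.
\item[(iii)] The $40$ quotients of Table \ref{tab}, with $228$ primitive members in all.
\end{enumerate}
Hence exactly $308$ eta-quotients have multiplicative coefficients. All are holomorphic, and they are distributed by weight as follows.
\[
\begin{array}{c|cccccccccc}
k&\frac12&1&\frac32&2&3&4&5&6&8&12\\ \hline
\text{number}&14&148&6&88&28&12&4&4&2&2
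\end{array}
\]
\end{theorem}

\begin{table}[ht]
\caption{The noncuspidal classes of integral weight. The form $f$ lies in $M_k(N,\kr D\cdot)$, and $Z$ lists the denominators of the cusps where it does not vanish. A star marks the presence of zeros of order $\frac12$. The last column counts the primitive members of the class.}\label{tab}
\small
\begin{tabular}{cllllr}
$k$&$N$&$Z$&$f$&$D$&\#\\ \hline
1&$4^*$&1, 4&$[1^{-4}2^{10}4^{-4}]$&$-4$&4\\
1&6&2, 3, 6&$[1^62^{-3}3^{-2}6^1]$&$-3$&8\\
1&$8^*$&1, 8&$[1^{-2}2^34^38^{-2}]$&$-8$&4\\
1&9&3, 9&$[1^33^{-1}]$&$-3$&4\\
1&12&2, 4, 6, 12&$[1^22^{-1}3^26^{-1}]$&$-3$&4\\
1&12&2, 3, 4, 6&$[1^32^{-1}3^{-1}4^{-1}6^{-1}12^3]$&$-3$&6\\
1&$12^*$&3, 4, 12&$[1^22^13^{-2}4^{-1}6^312^{-1}]$&$-4$&12\\
1&14&2, 14&$[1^22^{-1}7^214^{-1}]$&$-7$&4\\
1&15&3, 5&$[1^23^{-1}5^{-1}15^2]$&$-15$&4\\
1&16&2, 4, 8&$[1^22^{-1}8^{-1}16^2]$&$-4$&4\\
1&18&3, 6, 18&$[1^12^13^{-1}9^218^{-1}]$&$-3$&8\\
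1&$20^*$&1, 20&$[1^{-1}2^14^15^110^120^{-1}]$&$-20$&6\\
1&$20^*$&5, 20&$[1^14^15^{-1}10^220^{-1}]$&$-4$&8\\
1&24&2, 6, 8, 12&$[1^12^{-2}3^14^48^{-2}12^{-2}24^2]$&$-3$&8\\
1&$24^*$&1, 24&$[1^{-1}2^13^18^112^124^{-1}]$&$-24$&8\\
1&$24^*$&3, 24&$[1^13^{-1}6^18^112^124^{-1}]$&$-8$&8\\
1&30&2, 30&$[1^12^{-1}6^110^115^130^{-1}]$&$-15$&8\\
1&36&2, 4, 6, 12&$[3^36^{-2}9^{-1}18^2]$&$-3$&8\\
1&$36^*$&1, 4, 9, 36&$[1^{-1}2^13^24^{-1}9^{-1}12^218^136^{-1}]$&$-4$&4\\
1&$36^*$&3, 12&$[1^12^{-1}3^{-2}4^16^49^112^{-2}18^{-1}36^1]$&$-4$&4\\
1&$36^*$&3, 4, 36&$[1^13^{-2}4^{-1}6^29^112^236^{-1}]$&$-4$&6\\
1&48&2, 3, 8, 48&$[1^12^{-2}3^{-1}4^36^18^{-2}12^116^124^148^{-1}]$&$-3$&4\\ \hline
2&4&2, 4&$[1^82^{-4}]$&1&4\\
2&5&5&$[1^55^{-1}]$&5&4\\
2&6&2, 6&$[1^42^{-2}3^46^{-2}]$&1&4\\
2&6&3, 6&$[1^32^33^{-1}6^{-1}]$&1&4\\
2&8&2, 4&$[1^42^{-2}4^{-2}8^4]$&1&4\\
2&$8^*$&8&$[1^22^14^38^{-2}]$&8&8\\
2&9&1, 9&$[1^{-3}3^{10}9^{-3}]$&1&2\\
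2&9&3&$[1^33^{-2}9^3]$&1&2\\
2&10&10&$[1^12^25^310^{-2}]$&5&8\\
2&12&6, 12&$[1^{-1}2^53^36^{-3}]$&1&8\\
2&$12^*$&12&$[1^13^14^26^212^{-2}]$&12&12\\
2&16&2, 8&$[1^22^{-5}4^{10}8^{-5}16^2]$&1&4\\
2&18&2, 18&$[1^12^{-2}3^26^49^118^{-2}]$&1&4\\
2&18&6&$[1^{-1}2^23^66^{-4}9^{-1}18^2]$&1&4\\ \hline
3&3&3&$[1^93^{-3}]$&$-3$&4\\
3&$4^*$&4&$[1^42^64^{-4}]$&$-4$&6\\
3&6&6&$[1^12^43^56^{-4}]$&$-3$&8\\ \hline
4&2&2&$[1^{16}2^{-8}]$&1&4
\end{tabular}
\end{table}

For example, both terms of \eqref{by} belong to the class with $k=1$ and $D=-20$. The classification is proved in Theorems \ref{cuspthm} and \ref{eisthm}. The class sizes follow from the rule given after \eqref{ends}. That rule also shows that the level of a reduced member is an invariant of the class. Together with the weight, it separates the listed classes except in a few cases. In those cases the order vectors of reduced members are not related by a symmetry.

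\section{Orders of Multiplicative Eta-Quotients at the Cusps}

\begin{theorem}\label{unit}
Let $g$ be a reduced multiplicative eta-quotient of level $M$. Then, at level $M$, every $y_c$ is either $0$ or a positive divisor of $24$.
\end{theorem}

The proof rests on four lemmas.

\begin{lemma}\label{holo}
A multiplicative eta-quotient is holomorphic at all cusps and has positive weight.
\end{lemma}

\begin{proof}
Let $f=\sum c(n)q^n$ be an eta-quotient of level $M$ satisfying \eqref{mult}, and put $a(n)=c(n)/c(1)$. Suppose that $o(c)<0$ for some $c\mid M$, and put $\kappa=-2\pi o(c)/c^2>0$. Take a prime $\ell\nmid M$ and let
\[
F(z)=\frac1\ell\sum_{u=0}^{\ell-1}f\Bigl(\frac{z+u}{\ell}\Bigr)-a(\ell)f(z).
\]
By \eqref{mult}, $F$ has no term $q^n$ with $n>0$ and $\ell\nmid n$. So $F(z+1/\ell)-F(z)$ is a Laurent polynomial in $q$, and it is bounded near the real axis.

Put $z=\ell/c+iv$ and let $v\to0^+$. Since $o(c\ell^j)=o(c)$, formula \eqref{cusp} shows that the term $u=0$ of $F(z)$ has size $\exp((\ell\kappa+o(1))/v)$. Every other term of $F(z)$ and of $F(z+1/\ell)$ is at most $\exp((\kappa+o(1))/v)$. This is a contradiction. Hence all $y_c\geq0$, and $k>0$ by \eqref{val}, because $f$ is not constant.
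\end{proof}

Taking $N=24M$ in Section 2, we see that such an $f$ lies in some $M_k(N,\chi)$.

\begin{lemma}\label{struct}
Let $F\in M_k(N,\chi)$ be Eulerian, with $k>0$. Then $F=\sum_t\gamma_th(tz)$ for a single basic form $h$. Moreover $\sum_t\gamma_tt^{-s}=C\prod_pP_p(p^{-s})$ with polynomials $P_p$, almost all equal to $1$.
\end{lemma}

\begin{proof}
For almost all primes $\ell$ there is a $\lambda_\ell$ such that $b(\ell n)=\lambda_\ell b(n)$ whenever $\ell\nmid n$. If $k$ is an integer, then $F|T_\ell-\lambda_\ell F$ is a power series in $q^\ell$. By (F1) it vanishes, and $F$ is a combination of dilates of one $h$.

Let $k$ be half-integral. For each $p$ the series $F|U_p^i|R_p$, $i\geq0$, are proportional to one another. By (F4) their characters alternate with the parity of $i$, so the nonzero ones have $i$ of a single parity. Thus the exponents of $F$ lie in one square class, say that of the squarefree number $t_0$. By (F5), $k=\nu+\frac12$ with $\nu\in\{0,1\}$, and $b(t_0n^2)=n^\nu\omega(n)$, where $\omega$ is periodic on $\Z$ and has parity $(-1)^\nu$.

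For almost all primes $\ell$ we have $\omega(\ell n)=\lambda'_\ell\,\omega(n)$ when $\ell\nmid n$, and hence for all $n$ by periodicity. By Dirichlet's theorem, the units modulo the period therefore act on $\omega$ through a character, induced by some primitive $\psi$ of parity $(-1)^\nu$. M\"obius inversion writes $\omega$ as a finite combination of the functions $n\mapsto\psi(n/d)$, taken to be zero when $d\nmid n$. So again $F$ is a combination of dilates of one $h$.

In both cases $\sum\gamma_tt^{-s}$ is a finite sum and a quotient of two Euler products. This gives the last assertion.
\end{proof}

\begin{lemma}\label{inv}
Let $g$ be primitive and multiplicative. Then $g^*$ is multiplicative. If $k$ is an integer, so is $W_pg$.
\end{lemma}

\begin{proof}
Let $f(z)=g(tz)=\sum c(n)q^n$ satisfy \eqref{mult}. All its exponents are $\equiv1\pmod t$, and $g^*(tz)=\pm\sum(-1)^{(n-1)/t}c(n)q^n$. If $1+tu$ and $1+tu'$ are coprime, then $tuu'$ is even. So the sign is multiplicative on the exponents that occur.

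Now let $k$ be an integer, and let $W$ be the Atkin--Lehner operator at $p$ on a space containing $f$. Then $f|W=\sum b(n)q^n$ is a constant times a dilate of $W_pg$. For a prime $\ell\neq p$, the operator $W$ commutes with $U_\ell$ and $V_\ell$ up to mutually inverse scalars \cite[\S1]{AL}, so it commutes with $R_\ell$. Apply $W$ to the identity $f|U_\ell^i|R_\ell=a(\ell^i)f|R_\ell$. We obtain $b(\ell^in)=\lambda(\ell^i)b(n)$ for $\ell\nmid n$, with suitable numbers $\lambda(\ell^i)$. Hence $b(p^jn)=b(p^j)\lambda(n)$ for $p\nmid n$, with $\lambda$ multiplicative. Thus $f|W$ is Eulerian.
\end{proof}

\begin{lemma}\label{lam}
Let $g$ be primitive and multiplicative. There are positive rationals $\lambda(c)$, $c\geq1$, with the following properties. The valuation $v_p(\lambda(c))$ depends only on $v_p(c)$. All exponents of $z^{-k}g(1/c-1/z)$ lie in $c^{-2}\lambda(c)\Z$. Finally, $o(c)$ is $0$ or $\lambda(c)$.
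\end{lemma}

\begin{proof}
Let $f(z)=g(tz)\in M_k(N,\chi)$ satisfy \eqref{mult}, with $a(n)$ as above. For a Dirichlet character $\mu=\prod\mu_p$ modulo $c$, put
\[
f_\mu(z)=\sum_{u\bmod c}\bar\mu(u)f(z+u/c)\in M_k(Nc^2,\chi\mu^2).
\]
Its $n$th coefficient is $c(n)S_\mu(n)$, where $S_\mu(n)=\sum_u\bar\mu(u)e^{2\pi iun/c}$. The sum $S_\mu(n)$ is a nonzero constant times $\prod_pS_{\mu_p}(n)$, and $S_{\mu_p}(p^in')=\mu_p(n')S_{\mu_p}(p^i)$ for $p\nmid n'$. So the Dirichlet series of $f_\mu$ is a nonzero constant times
\[
\prod_pB_p(\epsilon_pp^{-s}),\qquad B_p(X)=\sum_{i\geq0}a(p^i)S_{\mu_p}(p^i)X^i,\qquad\epsilon_p=\prod_{p'\neq p}\mu_{p'}(p).
\]
The series $B_p$ depends only on $v_p(c)$ and $\mu_p$, and $f_\mu\neq0$ iff every $B_p\neq0$.

Suppose that $f_\mu\neq0$, and let $h_\mu$, $\gamma_t$ and $P_p$ be given by Lemma \ref{struct}. Put $Q_\mu=N(h_\mu)\prod_pp^{\deg P_p}$. Every $t$ with $\gamma_t\neq0$ divides $\prod p^{\deg P_p}$, and this product is itself such a $t$. By (F2), $z^{-k}f_\mu(-1/z)$ is therefore a power series in $q^{1/Q_\mu}$ in which $q^{1/Q_\mu}$ has nonzero coefficient.

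The function $B_p$ is rational, and $\deg P_p$ is $\deg B_p$ plus the degree of the inverse Euler factor of $h_\mu$ at $p$. If $\mu$ and $\mu'$ have the same $p$-component, then $h_\mu$ and $h_{\mu'}$ differ by a twist of conductor prime to $p$. By (F3), $v_p(Q_\mu)$ depends only on $v_p(c)$ and $\mu_p$.

The components $\mu_p$ can be chosen independently. So one of the numbers $Q_\mu$, say $Q(c)$, is a multiple of all the others, and $v_p(Q(c))$ depends only on $v_p(c)$. For $(u,c)=1$, the functions $z^{-k}f(u/c-1/z)$ span the same space as the functions $z^{-k}f_\mu(-1/z)$. They are thus power series in $q^{1/Q(c)}$, and $q^{1/Q(c)}$ occurs in at least one of them. By \eqref{cusp} they all have the same order, which must be $0$ or $1/Q(c)$.

Since $g(1/c-1/z)=f(1/(ct)-1/(tz))$, we may take $\lambda(c)=c^2t/Q(ct)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Let $p$ be any prime, $m=v_p(M)$, $0\leq j\leq m$ and $c=p^j$. We claim that
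\begin{equation}\label{claim}
v_p(\lambda(c))\leq\min(0,2j-m).
\end{equation}
Take the logarithm of the product in \eqref{cusp}. By Lemma \ref{lam}, all exponents of
\[
\sum_d\sum_{n\geq1}r_d\,\sigma_{-1}(n)\,\zeta_d^n\,q^{n(c,d)^2/d},\qquad\sigma_{-1}(n)=\sum_{e\mid n}\frac1e,
\]
lie in $\lambda(c)\Z$. The least possible valuation of $n(c,d)^2/d$ is $\min(0,2j-m)$. It occurs exactly when $p\nmid n$ and either $v_p(d)=0$, $2j\geq m$, or $v_p(d)=m$, $2j\leq m$. Since $g$ is primitive of level $M$, both values of $v_p(d)$ occur with $r_d\neq0$.

If $2j\neq m$ or $m=0$, only one value of $v_p(d)$ is involved. Take the largest such $d$ with $r_d\neq0$. Its term with $n=1$ cannot cancel, and \eqref{claim} follows.

If $2j=m>0$, the terms in question are
\[
\sigma_{-1}(n)\bigl(r_d\zeta_d^n+r_{p^md}\bigr)q^{n/d},\qquad p\nmid dn,
\]
where $\zeta_d^n$ is a primitive $p^j$-th root of unity. For $p^j>2$ the bracket vanishes only if $r_d=r_{p^md}=0$. For $p^j=2$ it equals $r_{4d}-r_d$. So its vanishing does not depend on $n$, and since $g$ is reduced it is nonzero for some $d$. The largest such $d$, with $n=1$, again gives \eqref{claim}.

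By Lemma \ref{lam} and \eqref{claim}, for every $c\mid M$ the number $\lambda(c)M/(M,c^2)$ is the reciprocal of an integer. Now $y_c/24$ is either this number or $0$, and $y_c$ is an integer.
\end{proof}

For $p$ odd the rows of $A_{p^m}$ are unit multiples of one another modulo $8$, and for $p\neq3$ the same holds modulo $3$. So $\alpha_j=(y_c,8)$ depends only on $j=v_2(c)$, and $\beta_j=(y_c,3)$ depends only on $j=v_3(c)$. Theorem \ref{unit} now says that
\begin{equation}\label{ab}
y_c=\alpha_{v_2(c)}\beta_{v_3(c)},\quad\text{except that $y_c$ may be $0$ when this product is $24$.}
\end{equation}

\begin{corollary}\label{shape}
Let $g$ be as in Theorem \ref{unit}.
\begin{enumerate}
\item[(a)] If $p$ is odd and $p^2\mid M$, then $p\in\{3,5\}$, $p^2\,\|\,M$, and $g$ is not a cusp form. If $9\mid M$, then $\beta=(3,3,3)$.
\item[(b)] We have $v_2(M)\leq4$. If $4\,\|\,M$, then $\sum\alpha_j$ is even and no value below $8$ is repeated in $\alpha$. If $8\,\|\,M$, each of the pairs $\{\alpha_0,\alpha_1\}$, $\{\alpha_2,\alpha_3\}$ is $\{4,8\}$ or $\{8,8\}$. If $16\,\|\,M$, then $\alpha=(8,8,\alpha_2,8,8)$ with $\alpha_2\in\{4,8\}$.
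\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{ab}, two slices at $2$ with the same $\alpha_j<8$ coincide, and so do two slices at $3$ with $\beta_j=1$. We use this together with \eqref{ends}.

Let $p^m\,\|\,M$ with $m\geq2$. On some line, $0<|w_0-w_1|\leq24$. If $p\geq5$, then \eqref{l2} forces $p^m=25$ and $\{w_0,w_1\}=\{0,24\}$.

Let $p\leq3$ and $m\geq3$. If $p\nmid\rho_0$ on some line, then by \eqref{l4} the last two slices both have $\alpha_j=1$, or both have $\beta_j=1$. They then coincide, which is impossible. So $p\mid\rho_0$ on all lines, and $p^{m-1}(p^2-1)$ divides $w_0-w_1$. This excludes $p=3$ and gives $m\leq4$ for $p=2$. By \eqref{l4} and its mirror image, the two outer entries of $\alpha$ at each end are even. They are congruent modulo $2^{m-1}$, and they can be equal only if both are $8$. This proves (b) for $m=3$ and gives the outer entries for $m=4$. The two remaining assertions of (b) on parity follow from \eqref{val} on a $2$-line. It reads $w_0+w_1+w_2=6\sum\rho_i$ for $m=2$, and $w_0+w_1+2w_2+w_3+w_4=24\sum\rho_i$ for $m=4$.

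For $p^m=9$, \eqref{l3} gives $\beta_1\equiv\beta_0+\beta_2\pmod3$. The solutions $(1,1,3)$ and $(3,1,1)$ contradict \eqref{ends}. So $\beta=(3,3,3)$, and then \eqref{ends} requires some $y_c$ to vanish.
\end{proof}

\section{Cusp Forms and Forms of Half-Integral Weight}

\begin{theorem}\label{cuspthm}
An eta-quotient that is a cusp form, or has half-integral weight, is multiplicative iff it is equivalent to one listed in Theorem \ref{main} \textup{(i)} or \textup{(ii)}.
\end{theorem}

\begin{proof}
By Lemma \ref{struct}, a multiplicative eta-quotient of half-integral weight either has weight $\frac12$ or is a cusp form of weight $\frac32$. Mersmann's theorem \cite{Me,Bh} states that there are exactly $14$ primitive holomorphic eta-quotients of weight $\frac12$. They form the classes of
\begin{equation}\label{mers}
[1^1],\qquad[1^22^{-1}],\qquad[1^22^{-1}3^{-1}6^1].
\end{equation}

Now let $g$ be a multiplicative cusp form. By Lemma \ref{inv} we may take $g$ reduced, of level $M=2^mM'$ with $M'$ odd. By Corollary \ref{shape}, $M'$ is squarefree. No $y_c$ vanishes, so by \eqref{ab} the vector $y$ is a Kronecker product, and so is $r=A_M^{-1}y$. If $3\mid M$, then $\beta$ is constant, since $A_3^{-1}$ maps $(3,1)$ and $(1,3)$ to vectors with a zero entry. Writing $\beta$ for its value, we get
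\[
r_{2^id}=\frac{\beta\,\rho_i}{\prod_{p\mid M'}(p+1)}\quad(d\mid M'),\qquad\rho=A_{2^m}^{-1}\alpha .
\]
If $m\leq1$ and $\alpha$ is constant, then $g$ is one of the products in (i).

Otherwise we use \eqref{ends} and Corollary \ref{shape}, noting that slices with equal $\alpha_j$ now coincide and that $\rho_0\rho_m\neq0$. Up to symmetry, $\alpha$ is one of
\[
(4,1),\quad(8,2),\quad(8,1),\quad(8,4,2),\quad(8,4,4,8).
\]
The corresponding vectors $3\rho$ are $(7,-2)$, $(14,-4)$, $(15,-6)$, $(4,5,-2)$ and $(2,1,1,2)$. The integrality of $r$ forces $M'=1$. It leaves $[1^{14}2^{-4}]$, $[1^22^14^18^2]$, $[1^52^{-2}]$, and three quotients of the excluded weights $\frac52$, $\frac72$, $\frac92$. Since $(W_2[1^{14}2^{-4}])^*=[1^42^24^4]$, the condition is necessary.

Conversely, the products in (i) and the first two in (ii) are, after dilation, the $30$ multiplicative eta-products of \cite{DKM}. In integral weight, Lemma \ref{inv} extends multiplicativity to their classes. In half-integral weight we use the classical expansions below (see \cite[Chapter 8]{Ko}). The sums run over $n\geq1$, and $\epsilon(n)$ is $-2$ if $3\mid n$ and $1$ otherwise.
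\begin{align*}
[24^1]&=\textstyle\sum\kr{12}nq^{n^2},&[1^22^{-1}]&=\textstyle1+2\sum(-1)^nq^{n^2},\\
[8^{-1}16^2]&=\textstyle\sum_{2\nmid n}q^{n^2},&[1^{-1}2^23^16^{-1}]&=\textstyle1-\sum(-1)^n\epsilon(n)q^{n^2},\\
[8^216^{-1}24^{-1}48^1]&=\textstyle\sum_{2\nmid n}\epsilon(n)q^{n^2},&[3^16^{-1}9^{-1}18^2]&=\textstyle-\sum_{3\nmid n}(-1)^nq^{n^2},\\
[24^{-1}48^172^2144^{-1}]&=\textstyle\sum_{(n,6)=1}q^{n^2},&[8^3]&=\textstyle\sum\kr{-4}nnq^{n^2},\\
[24^548^{-2}]&=\textstyle\sum\kr{-12}nnq^{n^2},&[3^26^{-1}12^2]&=\textstyle\sum\kr{-3}nnq^{n^2}.
\end{align*}
All ten are multiplicative. Their primitive parts and the images of these under $*$ are the $20$ primitive members of the five classes of half-integral weight.
\end{proof}

\section{Eisenstein Series}

\begin{theorem}\label{eisthm}
An eta-quotient of integral weight that is not a cusp form is multiplicative iff it is equivalent to an entry of Table \ref{tab}.
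\end{theorem}

\begin{proof}
By Lemma \ref{inv}, multiplicativity is a property of the class.

\medskip
\noindent\emph{Step 1. A normal form.} Let $g$ be reduced, multiplicative and not a cusp form, of level $M$, and let $m=v_2(M)$. Some $\alpha_j$ is $8$ and some $\beta_j$ is $3$. On a $2$-line, $\sum\rho_i\equiv2k\equiv0\pmod2$. So \eqref{val} shows that $2^m$ divides $\sum\alpha_j$ when $m\leq3$. By Corollary \ref{shape}, up to symmetry $\alpha$ is either constant, equal to $8$, or one of
\begin{equation}\label{alphas}
(4,8),\quad(2,8),\quad(8,4,8),\quad(8,4,4,8),\quad(8,8,4,8,8).
\end{equation}
Likewise $\beta$ is either constant, equal to $3$, or $(1,3)$.

Passing from level $p$ to level $p^2$ changes a line $(w_0,w_1)$ to $(pw_0,w_1,w_1)$. This turns $\beta=(1,3)$ into $(3,3,3)$ and $\alpha=(4,8)$ into $(8,8,8)$. It turns $\alpha=(2,8)$ into $(4,8,8)$, which $*$ changes to $(8,4,8)$. So $g$ is equivalent to a primitive $f\in M_k(N,\kr D\cdot)$ whose orders $x_c=y_c/24$ at level $N$ have the following properties.
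\begin{enumerate}
\item[(A)] $v_2(N)\leq4$, $v_3(N)\leq2$, $v_5(N)\leq2$, and $v_p(N)\leq1$ for $p\geq7$.
\item[(B)] Either all $x_c\in\{0,1\}$, or the type is \emph{starred}. In a starred type, $v_2(N)$ is $2$, $3$ or $4$, and $x_c=\frac12$ when $v_2(c)$ lies in $\{1\}$, $\{1,2\}$ or $\{2\}$ respectively. The other $x_c$ lie in $\{0,1\}$.
\item[(C)] If $p^m\,\|\,N$ with $p^m\in\{8,16,25\}$, then $x^{(0)}\neq x^{(1)}$ and $x^{(m-1)}\neq x^{(m)}$.
\end{enumerate}
Let $Z=\{c:x_c=0\}$ and $\|Z\|=\sum_{c\in Z}n_c\geq1$. The type and $Z$ determine $f$ through $r=24A_N^{-1}x$, and this is how the table is computed. By \eqref{val},
\begin{equation}\label{count}
\sum_cn_cx_c=e(N)-\|Z\|=\frac{kI(N)}{12},
\end{equation}
where $e$ and $I$ are multiplicative, with the following values.
\[
\begin{array}{c|ccccccccc}
&p&4&4^*&8&8^*&16&16^*&9&25\\ \hline
e&2&3&5/2&4&3&6&5&4&6\\
I&p+1&6&6&12&12&24&24&12&30
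\end{array}
\]
From now on we describe $x$ only up to the symmetries of level $N$.

\medskip
\noindent\emph{Step 2. Weight $k\geq2$.} Let $X_0(N)$ have genus $\mathfrak g$ and $\nu_\infty$ cusps. The genus formula gives $e(N)\leq\nu_\infty\leq I(N)/6+2-2\mathfrak g$. By \eqref{count}, $\mathfrak g=0$, so $N\leq10$ or $N\in\{12,13,16,18,25\}$. Moreover, either $\|Z\|=1$, or else $\|Z\|=2$, $k=2$ and the type is unstarred.

If $\|Z\|=1$, we may take $Z=\{N\}$. The number $k=12(e-1)/I$ is an integer $\geq2$ only for the types
\[
2,\ 3,\ 4,\ 4^*,\ 5,\ 6,\ 8,\ 8^*,\ 9,\ 10,\ 12^*,\ 16^*,\ 25 .
\]
Condition (C) excludes $8$, $16^*$ and $25$. The types $4$ and $9$ give dilates of the forms of types $2$ and $3$. The others are in the table.

If $\|Z\|=2$, then \eqref{count} gives $N\in\{4,6,8,9,12,16,18\}$. Using (C), the possibilities for $Z$ are those in the table and the following five. For $(N,Z)=(12,\{4,12\})$ and $(18,\{9,18\})$ we get dilates of the two entries with $N=6$. The cases $Z=\{1,N\}$ with $N=6,12,18$ are excluded in Step 4.

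\medskip
\noindent\emph{Step 3. Weight $1$.} Suppose first that a prime $p\geq7$ divides $N$. Since $p^2-1>24$, formula \eqref{l1} shows that the two entries of a $p$-line vanish together. So they are equal, and $f(z)=f_0(z)f_0(pz)$ with $f_0$ primitive, holomorphic and noncuspidal of weight $\frac12$. After an equivalence, $f_0$ is the second or third quotient in \eqref{mers}, and $f$ is reduced. The order vector of $f_0$ contains $3$ in the first case, and both $3$ and $8$ in the second. The entries for $f$ are $p+1$ times those for $f_0$. By Theorem \ref{unit}, $p=7$ and $f_0=[1^22^{-1}]$. This is the entry with $N=14$.

So let $N$ have no prime factor above $5$. An unstarred $N$ dividing $100$ is impossible. Indeed, $D<0$ would force $4\mid D$ and hence $\kr{D}{1+N/2}=-1$, which makes the order at the cusp $2/N$ half-integral. By \eqref{count} we have $I<12e$ and $6\mid I$. The remaining types are
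\begin{gather*}
4^*,8,8^*,16,16^*;\qquad6,12,12^*,24,24^*,48,48^*;\qquad20^*,40;\\
9,18,36,36^*,72;\qquad15,30,45,75.
\end{gather*}
By \eqref{val}, \eqref{l2} and \eqref{l4}, a vector $w\in A_{2^m}\Z^{m+1}$ satisfies
\begin{equation}\label{lat}
\begin{aligned}
m=2:&\quad w_0\equiv w_1\equiv w_2\pmod3,\qquad w_0+w_1+w_2\equiv0\pmod2;\\
m=3:&\quad w_0\equiv w_1\pmod3,\qquad w_0-w_1\equiv2w_2\pmod4;\\
m=4:&\quad w_0\equiv w_1\pmod{12},
\end{aligned}
\end{equation}
together with the mirror images of these congruences. When $N=2^mp^b$ with $p$ odd, slices are taken at $p$. The \emph{$j$th column} is the list $x_{2^j},x_{2^jp},\dots,x_{2^jp^b}$.

\smallskip
\emph{Powers of $2$.} By \eqref{count} and (C), the types $8$ and $16^*$ are impossible. Each of $4^*$, $8^*$ and $16$ gives one form.

\smallskip
\emph{$N=3\cdot2^m$.} The types $6$ and $12^*$ have exactly one $x_c=1$, and each gives one form. For the type $12$, the zeros lie at $\{1,3\}$, $\{1,12\}$ or $\{1,2\}$. The last gives a dilate of the form of type $6$.

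For $m\geq3$, formula \eqref{l1} gives $A_{2^m}r^{(0)}=3w$, where $w=3x^{(0)}-x^{(1)}$. The columns $00$, $10$, $01$, $11$, $\frac12\frac12$ give $w_j=0,3,-1,2,1$ respectively. We apply \eqref{lat} modulo $4$.
\begin{itemize}
\item For $24$, condition (C) shows that the pair of columns at each end is $\{00,11\}$ or $\{10,01\}$. By \eqref{lat} there is one end of each kind. This gives one form.
\item For $24^*$, we get $w_0\equiv w_3\equiv3\pmod4$. So each outer column is $10$ or $01$, which gives two forms.
\item For $48$ and $48^*$, the pair at each end must be $\{10,01\}$. Then \eqref{count} makes the middle column $11$. This gives one form, of type $48$.
\end{itemize}

\smallskip
\emph{$N=5\cdot2^m$.} Now $A_{2^m}r^{(0)}=w=5x^{(0)}-x^{(1)}$, and the five columns give $w_j=0,5,-1,4,2$. For $20^*$, \eqref{lat} shows that each outer column is $10$ or $01$, which gives two forms. For $40$, \eqref{lat} and (C) force the pair $\{10,01\}$ at each end. Then $\|Z\|=4$, whereas \eqref{count} gives $\|Z\|=2$.

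\smallskip
\emph{$N=9\cdot2^m$.} By \eqref{l2} and \eqref{l3}, the lattice $A_{2^m}\Z^{m+1}$ contains
\[
3(x^{(0)}-x^{(1)}),\qquad3(x^{(2)}-x^{(1)}),\qquad10x^{(1)}-x^{(0)}-x^{(2)}.
\]
Let $\tau=x^{(0)}+2x^{(1)}+x^{(2)}$, so that $\sum_j\tau_j=I(N)/12$ for $m\leq3$. The third vector is congruent to $-\tau$ modulo $3$.
\begin{itemize}
\item For $9$, the only column is $100$.
\item For $18$, the columns are $(110,000)$, $(101,100)$ or $(010,100)$. The first gives a dilate of the form of type $6$, and the second is in the table. The third gives
\[
[1^{-3}2^33^76^{-4}9^{-2}18^1]=1+3q+6q^2+6q^3+3q^4+0q^5+0q^6+\cdots,
\]
which is not multiplicative.
\item For $36^*$, we have $\tau_1=2$, so $\tau=(2,2,2)$. Each outer column is $010$ or $101$, which gives three forms.
\item For $36$, the vector $\tau$ is $(2,2,2)$, $(0,3,3)$ or $(4,1,1)$, and the entries of $x^{(0)}-x^{(1)}$ have even sum. This excludes $(2,2,2)$ and leaves the columns $(000,110,110)$ and $(111,001,001)$. The first gives a form equivalent to that of type $6$, and the second is in the table.
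\item For $72$, we have $\|Z\|=4$. Put $\delta=x^{(0)}-x^{(1)}$. By \eqref{lat}, either $\delta=0$, or $\delta_0=-\delta_1\neq0$ and $\delta_2=-\delta_3\neq0$. In the second case $x^{(0)}$ and $x^{(1)}$ each have two zero entries, so $\|Z\|\geq6$. Hence $x^{(0)}=x^{(1)}$, and likewise $x^{(2)}=x^{(1)}$. Each slice then has a single zero entry, contrary to (C).
\end{itemize}

\smallskip
\emph{$15\mid N$.} In all four cases $\|Z\|=2$. For $N=15$ we may take $x_1=1$. The integrality of $r_1=(15x_1-5x_3-3x_5+x_{15})/8$ then gives $Z=\{3,5\}$. For $N=30$ we may take $Z=\{c,30\}$. Then $24r_1=9-30\mu(c)/c$, with $\mu$ the M\"obius function, and so $c=2$.

For $N=45$ and $N=75$, take slices at the prime whose square divides $N$. By \eqref{l2}, $3(x^{(0)}-x^{(1)})\in A_5\Z^2$ in the first case, and $x^{(0)}-x^{(1)}\in A_3\Z^2$ in the second. Since the entries of $x^{(0)}-x^{(1)}$ lie in $\{0,\pm1\}$, formula \eqref{l1} gives $x^{(0)}=x^{(1)}$. So $r^{(0)}=0$, contrary to the primitivity of $f$.

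\medskip
\noindent\emph{Step 4. Multiplicativity.} Let $f$ satisfy (B), and let $\ell\nmid N$ be prime. The Hecke correspondence $T_\ell$ preserves the divisor $c\mid N$ attached to a cusp, so $f|T_\ell$ vanishes at every cusp where $f$ does. The orders of the two forms are congruent modulo $1$, and those of $f$ are at most $1$. Hence $(f|T_\ell)/f$ has no pole and is constant. By (F1),
\[
f=\sum_{t\mid N/N(h)}\gamma_th(tz)
\]
for one basic form $h$, and $|D|$ divides $N(h)$. If $N/N(h)$ is a power of a prime, then $f$ is Eulerian. This settles every entry for which $N/|D|$ is a power of a prime, including $1$. Seven entries remain.

For $k=1$ and $N=18$, we have $t\mid6$ and
\[
f=1-q-2q^2+2q^3-q^4+4q^6+\cdots.
\]
The relation $c(1)c(6)=c(2)c(3)$ holds, and it is equivalent to $\gamma_1\gamma_6=\gamma_2\gamma_3$. So $f$ is Eulerian.

For $k=1$ and $N=36$, all exponents of $f$ are $\equiv1\pmod3$. Since $f$ is an eigenform of $T_\ell$ for all $\ell\geq5$, it is Eulerian.

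For $k=2$, $N=18$ and $Z=\{6\}$, we have $f=q+q^2-5q^4-6q^5+\cdots$. So $h\neq G_2$. The only other basic form available has level $9$, and then $N/N(h)=2$.

Finally let $k=2$ and $N\in\{6,12,18\}$, and let $Z=\{c_1,c_2\}$ with $n_{c_1}=n_{c_2}=1$. Up to a common factor, the constant term of $F=\sum_{t\mid N}\gamma_tG_2(tz)$ at a cusp with denominator $c$ is $\sum_t\gamma_t(c,t)^2/t^2$. The matrix $((c,t)^2/t^2)$ is invertible, and it is a Kronecker product over the primes $2$ and $3$. Choose $\gamma\neq0$ so that the constant terms vanish outside $Z$ and $\sum\gamma_t/t=0$. Then $F$ is holomorphic and vanishes wherever $f$ does. So $F$ is a multiple of $f$, and its vector of constant terms has support exactly $Z$.

Now $F$ is Eulerian iff $\gamma$ is a Kronecker product, that is, iff this vector of constant terms is one. This happens iff $c_1$ and $c_2$ have the same valuation at $2$ or at $3$. The four remaining entries are therefore multiplicative, and the three forms with $Z=\{1,N\}$ are not.
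\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Representations by the Quadratic Forms $x^2+ny^2$}

For a positive definite form $Q=(a,b,c)$, write $\theta_Q=\sum_{u,v\in\Z}q^{au^2+buv+cv^2}$. Let $\mathcal V$ be the linear span of all dilates of the $308$ eta-quotients with multiplicative coefficients.

\begin{theorem}\label{forms}
Let $\Delta<0$ be a discriminant. The theta series of the principal form of discriminant $\Delta$ lies in $\mathcal V$ iff $\Delta v^2$ is one of
\begin{equation}\label{max}
-28,\quad-60,\quad-80,\quad-96,\quad-128,\quad-256,\quad-432,\quad-576
\end{equation}
for some integer $v$. For these $24$ discriminants, $\theta_Q\in\mathcal V$ for every primitive positive form $Q$ of discriminant $\Delta$.
\end{theorem}

\begin{proof}
Write $\Delta=Du^2$ with $D$ fundamental. For a character $\xi$ of the class group $\Cl(\Delta)$, let $\Theta_\xi=\sum_Q\xi(Q)\theta_Q$. Let $u_\xi$ be the least divisor of $u$ such that $\xi$ factors through $\Cl(Du_\xi^2)$. By Hecke's theory, $\Theta_\xi$ is a combination of dilates of a basic form $h_\xi$ of weight $1$, character $\kr D\cdot$ and level $|D|u_\xi^2$. This form is an Eisenstein series iff $\xi^2=1$. In that case $\xi$ is a genus character, attached to a pair $(D_1,D_2)$ of fundamental discriminants, and $h_\xi$ is, up to its constant term, the Lambert series
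\[
G_{D_1,D_2}=\sum_{m,n\geq1}\kr{D_1}{m}\kr{D_2}{n}q^{mn}.
\]

\emph{Necessity.} The principal theta series is the average of the $\Theta_\xi$, and the coefficient of $q$ in $\Theta_\xi$ is positive. Forms of different weights, characters or Hecke eigenvalues are linearly independent. So if this series lies in $\mathcal V$, then each $h_\xi$ is the basic form attached by Lemma \ref{struct} to one of the $308$ forms. In particular, $|D|u_\xi^2$ divides the modular level of that form.

A primitive $g$ of level $M$ gives rise to a form of modular level
\[
\frac{24^2M}{(24,y_1)(24,y_M)}.
\]
In a noncuspidal class $D$ is constant. Indeed, $W_p$ and dilation change $\prod d^{r_d}$ by a square. So does $*$, because $\sum_{2\nmid d}r_d\equiv y_M\pmod2$ is even by \eqref{alphas}. Running through the classes of weight $1$ in Theorem \ref{main}, we find that the modular level always divides one of the following numbers.
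\[
\begin{array}{c|ccccccc}
D&-3&-4&-7&-8&-15&-20&-24\\ \hline
\text{noncuspidal}&144&320,\ 576&28&96&60&40&96\\
\text{cuspidal}&432&256,\ 576&252&128&\text{none}&320&\text{none}\\ \hline
u_0&12&8\text{ or }12&6&4&2&4&2
\end{array}
\]
Taking $\xi=1$ shows that $D$ is one of these seven values, since no other $D$ occurs in a noncuspidal class of weight $1$. Every $u_\xi$ divides $u_0$. For $D=-4$ one value of $u_0$ serves for all $\xi$, because a group is not the union of two proper subgroups.

So the surjection $\Cl(Du^2)\to\Cl(Du'^2)$, where $u'=(u,u_0)$, is a bijection. By the class number formula \cite[Theorem 7.24]{Cox}, a bijection with $u'\neq u$ occurs only if $u=2u'$ with $u'$ odd, or if $u'=1$ and $\Delta=-27$. Neither can happen, since $u_0$ is even, and $u_0=12$ for $D=-3$. Thus $u\mid u_0$.

It remains to exclude $\Delta=-63$, $-252$ and $-320$. The first two have the genus character $(21,-3)$, of level $63\nmid28$. The last has the genus character $(8,-40)$, of level $320\nmid40$.

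\emph{Sufficiency.} Each $\theta_Q$ is a combination of the $\Theta_\xi$. So it is enough to show that $h_\xi\in\mathcal V$ for all characters of the eight class groups in \eqref{max}. These groups are
\[
1,\quad C_2,\quad C_4,\quad C_2\times C_2,\quad C_4,\quad C_4,\quad C_6,\quad C_4\times C_2 .
\]
There are $17$ genus pairs. For $(1,-3)$ and $(1,-7)$, the entry of the table with $N=6$ or $N=14$ and its image under $W_2$ span the same space as $h_\xi(z)$ and $h_\xi(2z)$. The entries with $N=|D|$, together with their images under the symmetries that preserve this modular level, give the basic forms of the eight pairs
\[
(1,-4),\ (1,-8),\ (1,-15),\ (5,-3),\ (1,-20),\ (5,-4),\ (1,-24),\ (8,-3).
\]
The other seven are
\begin{align*}
G_{8,-4}&=[2^24^{-1}8^{-1}16^2]=q-2q^3+\cdots,\\
G_{12,-3}&=[1^12^{-1}3^{-2}4^16^49^112^{-2}18^{-1}36^1]=q-q^2+q^4-2q^5+\cdots,\\
G_{12,-4}&=[2^14^{-1}6^18^112^{-1}24^1]=q-q^3-2q^7+\cdots,\\
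G_{8,-8}&=[4^28^{-2}16^2]=q-2q^5+\cdots,\\
G_{24,-4}&=[2^14^{-3}6^{-1}8^412^416^{-1}24^{-3}48^1]=q-q^3+2q^5-2q^7+\cdots,\\
G_{12,-8}&=[2^{-1}4^46^18^{-3}12^{-3}16^124^448^{-1}]=q+q^3-2q^5-2q^7+\cdots,\\
G_{24,-24}&=[4^{-2}8^512^216^{-2}24^{-4}36^{-2}48^272^5144^{-2}]=q+2q^5-2q^{13}+\cdots.
\end{align*}
To verify these, note that each quotient belongs to a class of Table \ref{tab} and has modular level $|D_1D_2|$. By Lemma \ref{struct} it is a combination of dilates of one Eisenstein series, whose level divides $|D_1D_2|$. The displayed coefficients identify that series, and its level leaves no room for a proper dilate.

For characters of order greater than $2$ we use the known identities (see \cite{SW}, \cite{BY})
\begin{align*}
\theta_{(1,0,20)}-\theta_{(4,0,5)}&=2[4^120^1],&\theta_{(1,0,32)}-\theta_{(4,4,9)}&=2[8^116^1],\\
\theta_{(1,0,27)}-\theta_{(4,2,7)}&=2[6^118^1],&\theta_{(1,0,36)}-\theta_{(4,0,9)}&=2[12^2],
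\end{align*}
together with
\[
\theta_{(1,0,64)}-\theta_{(4,4,17)}=\sum_{\substack{u,v\in\Z\\ u\text{ odd}}}(-1)^vq^{u^2+16v^2}=2[8^{-1}16^432^{-1}].
\]
These give $h_\xi$ for all such characters except two conjugate pairs. One pair belongs to $\Delta=-432$ and the other to $\Delta=-576$, and both have $u_\xi=12$. Their basic forms are the twist of $[6^118^1]$ by $\kr{-4}\cdot$ and the twist of $[12^2]$ by $\kr8\cdot$. These twists are $[1^13^1]^*(6z)$ and $[1^2]^*(12z)$, of modular levels $432$ and $576$. All these forms belong to the classes in Theorem \ref{main} (i).
\end{proof}

Taking $\Delta=-4n$, we obtain the second statement of the introduction.

\begin{corollary}
The series $\varphi(q)\varphi(q^n)$ lies in $\mathcal V$ iff $n\leq9$ or
\[
n\in\{12,15,16,20,24,27,32,36,64,108,144\}.
\]
\end{corollary}

\section{Outlook}

The noncuspidal forms in Theorem \ref{main} have weight $\frac12$, $1$, $2$, $3$ or $4$. So the theta series of a positive definite quadratic form can lie in $\mathcal V$ only if the form has $1$, $2$, $4$, $6$ or $8$ variables. We have not determined the quaternary, senary and octonary forms for which it does.

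An eta-quotient can be an eigenform of $T_\ell$ for almost all $\ell$ without being multiplicative. The four forms rejected in Section 6 are examples. Lemma \ref{lam} uses multiplicativity at the primes dividing the level, so our argument does not classify this larger family.

\end{document}
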